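\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Fl}{F\ell}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Nonzero Schubert structure constants]{The number of nonzero Schubert structure constants of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schubert structure constants. Flag varieties. Random permutations.}

\begin{abstract}
We show that the variety of complete flags in $\mathbb{C}^n$ has $(n!)^3\kappa^{n+o(n)}$ nonzero Schubert structure constants, where $0<\kappa<1$ is given by a variational formula. As a consequence, a random Schubert problem has a solution with probability $\tau^{n+o(n)}$, for a constant $0<\tau<1$.
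\end{abstract}

\maketitle

\section{Introduction}

The flag variety $\Fl_n$ parameterizes complete flags of subspaces of $\mathbb{C}^n$, and has dimension $d_n=\binom n2$. Its cohomology ring has a basis of Schubert classes $\sigma_u$, indexed by permutations $u\in S_n$. The structure constants in the product $\sigma_u\sigma_v=\sum_w c_{u,v}^w\sigma_w$ are the intersection numbers
$$c_{u,v}^w=\int_{\Fl_n}\sigma_u\sigma_v\sigma_{w_0w},$$
where $w_0$ is the longest permutation. In this article, we determine how many of them are nonzero, up to a subexponential factor.

A triple $t=(u_1,u_2,u_3)\in S_n^3$ is a \textit{Schubert problem} if its total length $\ell(t)=\sum_j\ell(u_j)$ equals $d_n$. We call it \textit{solvable} if moreover $\sigma_{u_1}\sigma_{u_2}\sigma_{u_3}\neq0$. Let $T_n$ be the number of Schubert problems, and let $N_n$ be the number of solvable ones. Thus $N_n$ is the number of nonzero structure constants.

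Our answer has two ingredients. First, we call a triple of any total length \textit{rigid} if the intersection of its three Schubert cells has an isolated point for some, possibly special, choice of the three reference flags. Let $R_n$ be the number of rigid triples in $S_n^3$. Second, a \textit{permuton} is a probability measure on $[0,1]^2$ with uniform marginals. Its relative entropy is $D(\mu)=\int\varphi\log\varphi$ if $\mu$ has a density $\varphi$, and is $+\infty$ otherwise. A permutation $u\in S_n$ defines a permuton $\mu_u$, which has density $n$ on the squares $[\frac{a-1}n,\frac an]\times[\frac{u(a)-1}n,\frac{u(a)}n]$. Let $\mathcal{L}$ be the set of weak limits of $(\mu_{u_1},\mu_{u_2},\mu_{u_3})$ along sequences of solvable triples whose sizes tend to infinity, and put
$$D_*:=\min_{(\mu_1,\mu_2,\mu_3)\in\mathcal{L}}\big(D(\mu_1)+D(\mu_2)+D(\mu_3)\big).$$
Our main result is

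\begin{thm}\label{mainthm}
${}$
\begin{enumerate}
\item The limit $\rho:=\lim_{n\to\infty}\big(R_n/(n!)^3\big)^{1/n}$ exists. We have $\frac1{27}\leq\rho<0.87$ and $0\leq D_*\leq 3\log\frac32$.
\item The limit $\kappa:=\lim_{n\to\infty}\big(N_n/(n!)^3\big)^{1/n}$ exists, and
$$\kappa=\rho\, e^{-D_*}.$$
In particular, $\frac{8}{729}\leq\kappa<0.87$.
\end{enumerate}
\end{thm}

Criteria for the vanishing or nonvanishing of an individual structure constant have been given by Knutson \cite{Kn}, Purbhoo \cite{Pu}, Billey and Vakil \cite{BV}, and St.~Dizier and Yong \cite{SY}, among others. Pak and Robichaux \cite{PR} showed that vanishing can be decided in probabilistic polynomial time. Counting rules for all the constants have appeared very recently \cite{Rule,Weight}. These results do not estimate $N_n$.

The question of how often Schubert problems are solvable goes back at least to Knutson \cite[\S2]{Kn}. His computations show that $21$ of the $35$ problems are solvable for $n=3$, and that fewer than $5\%$ are solvable for $n=6$. He observed that a common ascent of $u_1,u_2,u_3$ forces vanishing, and he expected that almost all problems have one. This is the easier side of the question. On the other side, elementary constructions give $N_n\geq(n!)^{2+o(1)}$, and we know of no earlier lower bound with an exponent larger than $2$. Theorem \ref{mainthm} shows that the correct exponent is $3$, and it also gives the next term.

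Similar questions have been answered in other settings. For two factors, $\sigma_u\sigma_v\neq0$ means that $u\leq w_0v$ in the Bruhat order. The probability of this event was studied by Hammett and Pittel \cite{HP} and by Boretsky et al.\ \cite{BCH}, and Christo and Michelen \cite{CM} proved that it is $\exp(-\Theta(\log^2n))$. Pak and Slonim \cite{PS} proved that almost all Kronecker coefficients are nonzero. For Schubert problems, Theorem \ref{mainthm} leads to the following answer.

\begin{thm}\label{thmprob}
The limit $\tau:=\lim_{n\to\infty}(N_n/T_n)^{1/n}$ exists, and $\kappa\leq\tau\leq\rho$. Thus a uniformly random Schubert problem on $\Fl_n$ is solvable with probability $\tau^{n+o(n)}$, where $0<\tau<1$.
\end{thm}

\noindent The proof also confirms Knutson's expectation. As a further application, we count the nonzero classical and quantum structure constants of $G/B$ in every Lie type, up to a factor exponential in the rank (Corollary \ref{cortypes}).

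The main work lies in the lower bound of Theorem \ref{mainthm} (2). We take triples that are close to a member of $\mathcal{L}$ and are rigid on each of a bounded number of intervals of positions. We show that such triples can be made first rigid and then solvable, by inserting a small proportion of new entries, and that little information is lost in the process. We do not obtain $\rho$ or $D_*$ in closed form. It would be interesting to know whether $\tau=\rho$.

\section{Proofs of theorems}

Section \ref{secnot} sets up conventions and collects the known facts that we use. Section \ref{secmain} contains the proof of Theorem \ref{mainthm}. The applications are derived in section \ref{secapp}.

\subsection{Notations}\label{secnot}

For $u\in S_n$, we put
$$\Inv(u)=\{(a,b)\mid a<b,\ u(a)>u(b)\},\qquad h_u(p,q)=\#\{a\leq p\mid u(a)\leq q\}.$$
The Bruhat order is given by $u\leq v\iff h_u\geq h_v$. The left weak order is given by $u\preceq v\iff\Inv(u)\subset\Inv(v)$; equivalently, $v=xu$ with $\ell(v)=\ell(x)+\ell(u)$. We compare triples componentwise. We write $u\times v$ for the block diagonal sum of two permutations, and $1^k$ for the identity of $S_k$.

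We view a triple $t\in S_n^3$ as an array with three rows and $n$ columns, and call $n$ its \textit{size}. For a set $I$ of positions, the \textit{pattern} $t|_I\in S_{|I|}^3$ records the relative order of the entries of each row in the columns $I$. We put $\nu_n=N_n/(n!)^3$ and $N_0=R_0=1$.

Let $V=\mathbb{C}^n$. We index a variable flag $E_\bullet$ by dimension and a reference flag $F^\bullet$ by codimension. We write $\pos(E,F)=u$ if there is a basis $e_1,\dots,e_n$ with
$$E_p=\langle e_1,\dots,e_p\rangle,\qquad F^q=\langle e_a\mid u(a)>q\rangle.$$
Equivalently, $\dim(E_p\cap F^q)=p-h_u(p,q)$ for all $p,q$. The Schubert cell $\Omega_u(F)=\{E\mid\pos(E,F)=u\}$ has codimension $\ell(u)$. The class $\sigma_u$ of its closure is the Schubert polynomial $\mathfrak{S}_u$ evaluated at $x_a=-c_1(E_a/E_{a-1})$. Its conormal space at $E$ is
\begin{equation}\label{eqconormal}
\langle e_a\otimes e_b^*\mid(a,b)\in\Inv(u)\rangle\subset\operatorname{End}(V).
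\end{equation}

For a triple $t=(u_1,u_2,u_3)$, the variety
$$Z_t=\{(E,F_1,F_2,F_3)\mid\pos(E,F_j)=u_j\text{ for }j=1,2,3\}$$
is smooth and irreducible of dimension $4d_n-\ell(t)$. Let $\pi_t:Z_t\to\Fl_n^3$ forget $E$. The fiber through $z=(E,F_1,F_2,F_3)$ is $\Phi(z):=\bigcap_j\Omega_{u_j}(F_j)$. We denote by $f(t)$ the dimension of $\Phi(z)$ for general $z\in Z_t$. Every component of every $\Phi(z)$ has dimension at least $f(t)$. Hence $t$ is rigid if and only if $f(t)=0$.

We call $t$ \textit{feasible} if $\pi_t$ is dominant, that is, if $f(t)=d_n-\ell(t)$. By Kleiman's transversality theorem \cite{Kl}, this holds if and only if $\sigma_{u_1}\sigma_{u_2}\sigma_{u_3}\neq0$, and also if and only if general translates of the three closed Schubert varieties meet. Consequently, feasibility is preserved by going down in the Bruhat order, and $t$ is solvable if and only if it is both feasible and rigid.

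Generic smoothness gives
\begin{equation}\label{eqtangent}
f(t)=d_n-\max\dim(\mathfrak{n}_1+\mathfrak{n}_2+\mathfrak{n}_3).
\end{equation}
Here $\mathfrak{n}_j$ is the space \eqref{eqconormal} for $u_j$, and the maximum is over all choices of three bases adapted to $E$, one for each $j$. In particular, $t$ is feasible if and only if the sum can be made direct. This is the tangent space criterion of Belkale \cite{Be} and Purbhoo \cite{Pu}. It also follows from \eqref{eqtangent} that
\begin{equation}\label{eqmono}
t'\preceq t\quad\Longrightarrow\quad f(t)\leq f(t').
\end{equation}

Finally, we recall the basic properties of the Stanley symmetric functions $\mathcal{F}_y=\lim_{k\to\infty}\mathfrak{S}_{1^k\times y}$. Part (3) below is read off from the Billey--Jockusch--Stanley formula by separating the first $a$ variables.

\begin{prop}[\cite{St84}, \cite{EG}, \cite{BJS}]\label{propstanley}
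${}$
\begin{enumerate}
\item $\mathcal{F}_y$ is a nonnegative combination of Schur functions. The Schur function whose shape is the sorted Lehmer code of $y$ occurs in it.
\item $\mathcal{F}_{y\times y'}=\mathcal{F}_y\mathcal{F}_{y'}$.
\item For $w\in S_m$, we have
$$\mathfrak{S}_{1^a\times w}=\sum\mathcal{F}_y(x_1,\dots,x_a)\,\mathfrak{S}_{y'}(x_{a+1},\dots,x_{a+m}),$$
where the sum is over the factorizations $w=yy'$ with $\ell(w)=\ell(y)+\ell(y')$.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem \ref{mainthm}}\label{secmain}

We count rigid triples in section \ref{subrigid}. In section \ref{subbalance} we turn rigid triples into solvable ones, and in section \ref{subinsert} we turn piecewise rigid triples with small $f(t)$ into rigid ones. Section \ref{subpermuton} provides the estimates on permutons. These steps are combined in section \ref{subproof}.

\subsubsection{Rigid triples}\label{subrigid}

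Part (2) of the next lemma is a form of the fibration argument in Richmond's work \cite{Ri}.

\begin{lemma}\label{leminterval}
Let $t$ be a triple of size $n$, and let $I=\{p+1,\dots,q\}$ be an interval of positions.
\begin{enumerate}
\item If $t$ is rigid, then so is $t|_I$.
\item Let $t'$ be obtained from $t$ by permuting the entries of each row within $I$. If $t$ and $t'|_I$ are feasible, then so is $t'$.
\item Let $0=p_0<\dots<p_K=n$, and suppose that the pattern of $t$ on each interval $(p_{i-1},p_i]$ is rigid. Then the map on $Z_t$ that retains only $F_1,F_2,F_3$ and the subspaces $E_{p_i}$ has injective differential at a general point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar E$ be the partial flag obtained from $E$ by omitting $E_{p+1},\dots,E_{q-1}$. The position of $\bar E$ relative to $F$ records the entries of $\pos(E,F)$ outside $I$. The relative position of the two flags induced on $E_q/E_p$ is the pattern on $I$. Let $\bar Z$ be the irreducible variety of all $(\bar E,F_1,F_2,F_3)$ with the relative positions prescribed by $t$. A fiber of $Z_t\to\bar Z$ is then an intersection of the three Schubert cells for $t|_I$ in the flag variety of $E_q/E_p$. Hence $f(t)\geq f(t|_I)$, which proves (1).

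The triples $t$ and $t'$ define the same $\bar Z$, and $\bar Z$ dominates $\Fl_n^3$ if $t$ is feasible. We may move each $F_j$ separately by the stabilizer of $\bar E$. So at a general point of $\bar Z$, the three flags induced on $E_q/E_p$ are general. If $t'|_I$ is feasible, then $Z_{t'}$ therefore dominates $\bar Z$. This proves (2).

By moving each $F_j$ with the stabilizer of $E$, we see likewise that a general point of $Z_t$ induces a general point of $Z_{t|_I}$. Hence the map in (3) is generically finite onto its image, and (3) follows from generic smoothness.
\end{proof}

The triple $(\id,\id,w_0)$ is solvable, and so are all its patterns. Applying Lemma \ref{leminterval} (2) to two complementary intervals of this triple, we obtain
\begin{equation}\label{eqsuper}
N_{m+k}\geq N_mN_k.
\end{equation}

\begin{prop}\label{proprho}
The limit $\rho$ exists and equals $\inf_n(R_n/(n!)^3)^{1/n}$. Furthermore, $\frac1{27}\leq\rho<0.87$.
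\end{prop}

\begin{proof}
The patterns of a uniformly random triple on disjoint intervals are independent and uniform. By Lemma \ref{leminterval} (1), the sequence $R_n/(n!)^3$ is submultiplicative. Fekete's lemma gives the first statement.

Let $n=3m$. Consider the $(m!)^9$ triples in which $u_j(a)$ lies in the top, middle or bottom third of the values according as $a\equiv j$, $j+1$ or $j+2\pmod 3$. We show that they are all rigid, which gives $\rho\geq1/27$. Fix a position $a$, and take $j\equiv a$ and $k\equiv a-1$. At every point of $Z_t$ we have
\begin{equation}\label{eqlatin}
E_a\subset(E_{a-1}+F_j^{2m})\cap(E_{a-1}+F_k^m),
\end{equation}
and the two sums have constant dimension. So equality in \eqref{eqlatin} is an open condition. To see that it can hold, define $F_k$ by a basis $(e_b)$ adapted to $E$. Define $F_j$ by the same basis, except that $e_b$ is replaced with $e_b+e_{b-2}$ for $b=a+3,a+6,\dots$. Modulo $E_{a-1}$, the two sums are
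$$\langle e_a,\ e_{a+3}+e_{a+1},\ e_{a+6}+e_{a+4},\dots\rangle\quad\text{and}\quad\langle e_b\mid b\geq a,\ b\not\equiv a+1\rangle,$$
which meet in $\langle e_a\rangle$. As $Z_t$ is irreducible, equality holds for all $a$ at a general point $z$. Every $E'\in\Phi(z)$ satisfies \eqref{eqlatin}, so $E'_a=E_a$ by induction on $a$. Thus $t$ is rigid.

The triple $(\id,\id,\id)$ of size $2$ is not rigid. Hence $R_n\leq B_n$, where $B_n$ counts the triples without a common ascent. Inclusion-exclusion gives the well-known identity (see \cite{St76})
$$\sum_{n\geq0}B_n\frac{z^n}{(n!)^3}=\Big(\sum_{k\geq0}\frac{(-z)^k}{(k!)^3}\Big)^{-1}.$$
For $0\leq z\leq1.15$, the sum on the right is at least $1-z+z^2/8-z^3/216>0$. By Pringsheim's theorem, the series on the left has radius of convergence at least $1.15$. Therefore $\rho\leq1/1.15<0.87$.
\end{proof}

\subsubsection{From rigid triples to solvable triples}\label{subbalance}

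A rigid triple is usually too long to be a Schubert problem. The first lemma below shortens it. The second restores the removed inversions, at the cost of some new columns.

\begin{lemma}\label{lemdescend}
For every rigid triple $t$, there is a solvable triple $t'\preceq t$.
\end{lemma}

\begin{proof}
Let $Y$ be the closure of $\pi_t(Z_t)$, so that $\dim Y=\dim Z_t$. If $Y=\Fl_n^3$, then $t$ is solvable. Otherwise, consider the $\mathbb{P}^1$-fibrations of $\Fl_n^3$ that forget a single subspace $F_j^i$. Their fibers connect any two points, so there is one of them, say $\theta$, with $\theta^{-1}\theta(Y)\neq Y$. Then $\theta^{-1}\theta(Y)$ is irreducible of dimension $\dim Y+1$.

Let $t''$ be obtained from $t$ by replacing $u_j$ with $s_iu_j$. When $F_j^i$ is moved, $\pos(E,F_j)$ stays in $\{u_j,s_iu_j\}$. So a dense subset of $\theta^{-1}\theta(Y)$ lies in $\pi_t(Z_t)\cup\pi_{t''}(Z_{t''})$, and
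$$\dim Z_{t''}\geq\dim\pi_{t''}(Z_{t''})\geq\dim Z_t+1.$$
Since $\ell(t'')=\ell(t)\pm1$, we conclude that $\ell(t'')=\ell(t)-1$ and that $t''$ is rigid. Now use induction on the length.
\end{proof}

The next construction is in the spirit of the realizations of Stanley coefficients as Schubert structure constants in \cite{BS}, \cite{BSY}.

\begin{lemma}\label{lemabsorb}
Let $(u,v,w)$ be a solvable triple of size $m$, and let $x\in S_m$ satisfy $u\preceq xu$. Suppose that $\mathcal{F}_x$ contains a Schur function $s_\lambda$ whose shape fits in an $a\times a$ square. Then there is a solvable triple of size $m+2a$ with the following properties.
\begin{enumerate}
\item In the middle $m$ columns, its rows are $xu$, $v$ and $w$, each shifted by a constant.
\item Its patterns on the first $a$ columns and on the last $a$ columns are any two prescribed solvable triples.
\end{enumerate}
\end{lemma}

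\begin{proof}
Let $g\in S_{2a}$ index the Schubert class of $Gr(a,2a)$ that is Poincar\'e dual to $s_\lambda$. Thus $g$ is increasing on both halves of its positions, and $\ell(g)=a^2-\ell(x)$. Define
\begin{align*}
u^+&=1^a\times xu\times1^a,\\
v^+&=\big(g(1)+m,\dots,g(a)+m,\ v(1),\dots,v(m),\ g(a+1)+m,\dots,g(2a)+m\big),\\
w^+&=\big(1,\dots,a,\ w(1)+2a,\dots,w(m)+2a,\ a+1,\dots,2a\big).
\end{align*}
These permutations are increasing on the first $a$ positions and on the last $a$ positions. Their total length is $d_m+2am+a^2=d_{m+2a}-2d_a$. By Lemma \ref{leminterval} (2), it suffices to show that $(u^+,v^+,w^+)$ is feasible.

The three classes come from the variety $X$ of flags $E_a\subset E_{a+1}\subset\dots\subset E_{a+m}$ in $V=\mathbb{C}^{m+2a}$. Take opposite flags $F_2,F_3$, and put $H=F_2^m$ and $M=F_3^{2a}$, so that $V=H\oplus M$. A point of $X$ in the cells of $v^+$ and $w^+$ satisfies $E_a\subset H$ and $M\subset E_{a+m}$. It therefore lies in the image of the embedding
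$$\iota:Gr(a,H)\times\Fl(M)\longrightarrow X,\qquad(U,E')\mapsto(U\oplus E'_i)_{0\leq i\leq m}.$$
The condition imposed by $v^+$ is that $U$ lies in the cell of $g$ and $E'$ in the cell of $v$, with respect to the flags that $F_2$ induces on $H$ and $M$. The condition imposed by $w^+$ is that $U$ lies in the open cell and $E'$ in the cell of $w$, with respect to the opposite flags induced by $F_3$. Opposite Schubert varieties meet generically transversally, and the intersection of their cells is dense in their intersection. Hence
$$\sigma_{v^+}\sigma_{w^+}=\iota_*(\sigma_g\otimes\sigma_v\sigma_w).$$
By Proposition \ref{propstanley} (3) and the projection formula, we have
$$\int_X\sigma_{u^+}\sigma_{v^+}\sigma_{w^+}=\sum\Big(\int_{Gr(a,H)}\mathcal{F}_y(U^*)\,\sigma_g\Big)\Big(\int_{\Fl(M)}\sigma_{y'}\sigma_v\sigma_w\Big),$$
summed over the length-additive factorizations $xu=yy'$. All terms are nonnegative, and the term $(y,y')=(x,u)$ is positive.
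\end{proof}

\begin{prop}\label{propbalance}
There is an absolute constant $C$ with the following property. For every $\varepsilon>0$, there exist $\delta>0$ and $m_0$ such that
$$\nu_n\geq C^{-(n-m)}\binom nm^{-3}\frac{|\mathcal{G}|}{(m!)^3}$$
whenever $m\geq m_0$, $n\geq(1+\varepsilon)m$, and $\mathcal{G}$ is a set of rigid triples of size $m$ and length at most $d_m+\delta m^2$.
\end{prop}

\begin{proof}
\textit{Step 1: a construction.} Fix $r\geq1$, and put $b=\lceil m/r^2\rceil$ and $a=rb$. Divide the values $1,\dots,m$ into intervals $J_1,\dots,J_{r^2}$ of size at most $b$. For each rigid triple $t=(u_1,u_2,u_3)$, choose a solvable $t'=(u_1',u_2',u_3')\preceq t$ by Lemma \ref{lemdescend}. Let $\bar u_j$ be the permutation that maps each set $(u_j')^{-1}(J_i)$ onto $J_i$, and has the same pattern as $u_j$ on that set. Comparing inversion sets, we get
$$u_j'\preceq\bar u_j\preceq u_j.$$
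Write $\bar t=(\bar u_1,\bar u_2,\bar u_3)$ and $\bar u_j=x_ju_j'$. Then $x_j$ is block diagonal with blocks $J_i$.

By Proposition \ref{propstanley}, $\mathcal{F}_{x_j}$ is a product of $r^2$ Schur positive factors, each containing a shape that fits in a $b\times b$ square. Recall that $s_\alpha s_\beta$ contains both $s_{\alpha+\beta}$ and $s_{\alpha\cup\beta}$. We add the shapes in $r$ groups of $r$, and take the union of the $r$ sums. This shows that $\mathcal{F}_{x_j}$ contains a shape that fits in an $a\times a$ square.

Now apply Lemma \ref{lemabsorb} three times, starting from $t'$ and treating one row at a time. At each stage, the entries of row $j$ in the original $m$ columns form an interval of values. We let $x_j$ act on this interval; lengths still add, and the Stanley symmetric function is unchanged. The result is a solvable triple of size $m+6a$ with pattern $\bar t$ on the middle $m$ columns. Its patterns on the six outer blocks are arbitrary solvable triples of size $a$. For any set $\mathcal{G}$ of rigid triples of size $m$, we therefore have
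\begin{equation}\label{eqbar}
N_{m+6a}\geq N_a^6\cdot\#\{\bar t\mid t\in\mathcal{G}\}.
\end{equation}

\textit{Step 2: a crude bound.} For $r=1$ we have $\bar t=t$, so that $N_{7m}\geq R_mN_m^6$. Let $k\geq7$ and $m=\lfloor k/7\rfloor$. Then $N_k\geq N_{7m}$ by \eqref{eqsuper}, and $k!\leq k^67^{7m}(m!)^7$. By Proposition \ref{proprho},
$$\nu_k\geq k^{-18}\,7^{-21m}\,27^{-m}\,\nu_m^6\geq B^{-k}\nu_m^6$$
for an absolute constant $B$. Since $6m\leq6k/7$, induction gives
\begin{equation}\label{eqcrude}
\nu_k\geq C_0^{-k}\quad\text{for all }k\geq0,
\end{equation}
where $C_0\geq B^7$ is chosen large enough for $k<7$.

\textit{Step 3: the loss of information.} Fix $r>6/\varepsilon$, so that $6a\leq\varepsilon m$ for large $m$. Let $t\in\mathcal{G}$ and put $y_j=u_j\bar u_j^{-1}$. Then $\ell(y_j)\leq\ell(t)-\ell(t')\leq\delta m^2$. Since $y_j$ is increasing on each $J_i$, it is determined by the word whose $q$-th letter is the index $i$ with $y_j^{-1}(q)\in J_i$.

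We have $\sum_q|y_j^{-1}(q)-q|\leq2\ell(y_j)$. So at most $2\sqrt\delta\,m$ values $q$ are moved by more than $\sqrt\delta\,m$. Among the other values, at most $2r^2\sqrt\delta\,m$ can leave their interval. Thus the word of $y_j$ differs from the word of the identity in at most $2(r^2+1)\sqrt\delta\,m$ places. If $\delta$ is small enough in terms of $r$ and $\varepsilon$, there are at most $e^{\varepsilon m/3}$ such words. The fibers of $t\mapsto\bar t$ on $\mathcal{G}$ then have size at most $e^{\varepsilon m}\leq e^{n-m}$.

By \eqref{eqsuper} and \eqref{eqbar}, we obtain $N_n\geq e^{-(n-m)}|\mathcal{G}|N_a^6N_{n-m-6a}$. Moreover,
$$\frac{n!}{m!\,(a!)^6\,(n-m-6a)!}\leq\binom nm7^{n-m}.$$
By \eqref{eqcrude}, the statement holds with $C=7^3eC_0$.
\end{proof}

\subsubsection{Making a triple rigid}\label{subinsert}

Let $t'$ and $t''$ be triples of sizes $n'$ and $n''$. Add $n'$ to the entries in the first two rows of $t''$, and add $n''$ to the entries in the third row of $t'$. Any interleaving of the two sequences of columns is a triple $t$ of size $n'+n''$, which we call a \textit{shuffle} of $(t',t'')$. Suppose that the first $c$ columns of $t$ consist of $i_c$ columns from $t'$ and $j_c$ columns from $t''$.

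\begin{lemma}\label{lemshuffle}
Let $z'=(E',F'_1,F'_2,F'_3)\in Z_{t'}$ and $z''=(E'',F''_1,F''_2,F''_3)\in Z_{t''}$ consist of flags in $V'$ and $V''$ respectively. Let $g:V''\to V'$ be a linear map with $g(E''_{j_c})\subset E'_{i_c}$ for all $c$. Then there is a point $z\in Z_t$ such that the map $(G',G'')\mapsto(G'_{i_c}\oplus G''_{j_c})_c$ identifies
$$\{(G',G'')\in\Phi(z')\times\Phi(z'')\mid g(G''_{j_c})\subset G'_{i_c}\text{ for all }c\}$$
with $\Phi(z)$.
\end{lemma}

\begin{proof}
Let $V=V'\oplus V''$, and let $\Gamma\subset V$ be the graph of $g$. A flag with a given member $S$ is specified by a flag in $S$ and a flag in $V/S$. We define three flags as follows.
\begin{itemize}
\item $F_1$ contains $V''$, and induces $F_1''$ on $V''$ and $F_1'$ on $V/V''\cong V'$.
\item $F_2$ contains $\Gamma$, and induces $F_2''$ on $\Gamma\cong V''$ and $F_2'$ on $V/\Gamma\cong V'$.
\item $F_3$ contains $V'$, and induces $F_3'$ on $V'$ and $F_3''$ on $V/V'\cong V''$.
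\end{itemize}
The position of a flag $G$ relative to such a flag amounts to the numbers $\dim(G_c\cap S)$, together with the relative positions induced on $S$ and on $V/S$.

For the triple $t$, the required dimensions for $F_1$ and $F_3$ are $\dim(G_c\cap V'')=j_c$ and $\dim(G_c\cap V')=i_c$. They hold if and only if $G_c=G'_{i_c}\oplus G''_{j_c}$ for flags $G'$ and $G''$. The required dimension for $F_2$ is $\dim(G_c\cap\Gamma)=j_c$, which then means $g(G''_{j_c})\subset G'_{i_c}$. Under these conditions, the two flags induced by $G$ are $G'$ and $G''$ in all three cases. The remaining conditions are thus $G'\in\Phi(z')$ and $G''\in\Phi(z'')$.
\end{proof}

\begin{lemma}\label{lemhook}
Let $S\subset\Hom(U,Q)$ be a linear subspace with $\dim S<(a+1)^2$. Then there are $v_1,\dots,v_a\in U$ and $\xi_1,\dots,\xi_a\in Q^*$ such that no nonzero $\psi\in S$ satisfies $\psi(v_i)=0$ and $\xi_i\circ\psi=0$ for all $i$.
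\end{lemma}

\begin{proof}
By Borel's fixed point theorem, the closure of the $GL(U)\times GL(Q)$-orbit of $S$ in the Grassmannian contains a Borel-fixed subspace $S_0$. In suitable bases, $S_0$ is spanned by the matrix units in a Young diagram. This diagram has fewer than $(a+1)^2$ boxes, so it lies in the union of the first $a$ rows and the first $a$ columns. Hence $S_0$ contains no nonzero matrix that vanishes on these rows and columns. This is an open condition, so it holds for some translate of $S$.
\end{proof}

\begin{prop}\label{propinsert}
Fix $0=p_0<\dots<p_K=n$ and a number $f_0$. Let $\mathcal{G}$ be a set of triples $t$ of size $n$ such that $f(t)\leq f_0$ and the pattern of $t$ on each $(p_{i-1},p_i]$ is rigid. Then there are an integer $0\leq A\leq\sqrt{Kf_0}$ and a set $\mathcal{G}^+$ of rigid triples of size $n+2A$, each having a member of $\mathcal{G}$ as a pattern, such that
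$$|\mathcal{G}^+|\geq(n+1)^{-K}R_A^2\,|\mathcal{G}|.$$
\end{prop}

\begin{proof}
Let $t\in\mathcal{G}$, and let $z=(E,F_1,F_2,F_3)\in Z_t$ be general. The tangent space $T$ of $\Phi(z)$ at $E$ has dimension $f(t)$. A vector $\psi\in T$ induces maps $\psi_i\in\Hom(E_{p_i},V/E_{p_i})$ for $0<i<K$. By Lemma \ref{leminterval} (3), these maps determine $\psi$. Hence the dimensions of the spaces
$$S_i=\{\psi_i\mid\psi\in T,\ \psi_1=\dots=\psi_{i-1}=0\}$$
add up to $f(t)$. Put $a_i=\lfloor\sqrt{\dim S_i}\rfloor$ and $A=\sum_ia_i$. The Cauchy--Schwarz inequality gives $A\leq\sqrt{Kf_0}$.

Applying Lemma \ref{lemhook} to $S_i$, we get a list of $a_i$ vectors in $E_{p_i}$ and a list of $a_i$ linear forms vanishing on $E_{p_i}$. Consider the following conditions on a flag $G\in\Phi(z)$.
\begin{enumerate}
\item[(a)] For each $i$, the $i$-th list of vectors lies in $G_{p_i}$.
\item[(b)] For each $i$, the $i$-th list of forms vanishes on $G_{p_i}$.
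\end{enumerate}
A tangent vector at $E$ to the locus defined by (a) and (b) satisfies $\psi_1=0$, then $\psi_2=0$, and so on. Thus $E$ is an isolated point of this locus.

We now impose (a) and (b) by two shuffles. Take any rigid triples $t_1,t_2$ of size $A$. For $k=1,2$, choose $z_k\in Z_{t_k}$ whose flag $E^{(k)}$ is isolated in $\Phi(z_k)$.

First form the shuffle $\tilde t$ of $(t,t_1)$ in which $a_i$ columns of $t_1$ are placed directly after column $p_i$ of $t$, for each $i$. Let $g:\mathbb{C}^A\to V$ send a basis adapted to $E^{(1)}$ to the chosen vectors, in order. For a pair $(G,E^{(1)})$, the inclusions in Lemma \ref{lemshuffle} are equivalent to (a). We obtain a point of $Z_{\tilde t}$ whose fiber, near $(E,E^{(1)})$, is the locus (a) in $\Phi(z)$.

Next form the shuffle $t^+$ of $(t_2,\tilde t)$ in which $a_i$ columns of $t_2$ are placed directly after the original column $p_i$ of $t$. Let $g:V\oplus\mathbb{C}^A\to\mathbb{C}^A$ vanish on the second summand, and let its coordinates in a basis adapted to $E^{(2)}$ be the chosen forms, in order. Near the base point, the inclusions in Lemma \ref{lemshuffle} now read $g(G_{p_i})\subset E^{(2)}_{a_1+\dots+a_{i-1}}$ for all $i$. They are equivalent to (b). So a fiber of $\pi_{t^+}$ has an isolated point, and $t^+$ is rigid.

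There are at most $(n+1)^K$ possible sequences $(a_i)$. We keep those $t\in\mathcal{G}$ that yield the most frequent one. For them, the map $(t,t_1,t_2)\mapsto t^+$ is injective, and we let $\mathcal{G}^+$ be its image.
\end{proof}

\subsubsection{Permutons}\label{subpermuton}

The distribution function $H_\mu(x,y)=\mu([0,x]\times[0,y])$ of a permuton is $1$-Lipschitz in each variable, and $H_{\mu_u}(p/n,q/n)=h_u(p,q)/n$. The distance $\sup|H_\mu-H_{\mu'}|$ metrizes weak convergence and makes the space of permutons compact. Every permuton is the limit of a sequence $\mu_{u_n}$ with $u_n\in S_n$ \cite{HKM}.

From now on, $\mu=(\mu_1,\mu_2,\mu_3)$ denotes a triple of permutons, and $\mu_t$ denotes the one attached to $t$. We let $\dist$ be the largest of the three distances, and put $D(\mu)=\sum_jD(\mu_j)$. The set $\mathcal{L}$ is nonempty and compact.

\begin{lemma}\label{lemnear}
Let $\mu\in\mathcal{L}$ and $\eta>0$. There is an integer $n_0$ such that every triple $t$ of size $n$ divisible by $n_0$ with $\dist(\mu_t,\mu)\leq\eta$ satisfies
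$$f(t)\leq40\eta n^2\qquad\text{and}\qquad\ell(t)\leq d_n+40\eta n^2.$$
\end{lemma}

\begin{proof}
Choose a solvable triple $t_0$ of size $n_0$ with $\dist(\mu_{t_0},\mu)+2/n_0\leq\eta$. Let $n=bn_0$. Replacing each entry $q$ of $t_0$ by the increasing run $(q-1)b+1,\dots,qb$, we get a triple $t^*$ of size $n$. For suitable bases, its conormal spaces are those of $t_0$ tensored with $\operatorname{End}(\mathbb{C}^b)$. So $t^*$ is feasible by \eqref{eqtangent}. We also have
$$d_n-\eta n^2\leq\ell(t^*)=d_n-n_0d_b\leq d_n\qquad\text{and}\qquad\dist(\mu_{t^*},\mu)\leq\eta.$$
Hence the functions $h$ of corresponding rows of $t$ and $t^*$ differ by at most $k:=\lceil2\eta n\rceil\leq3\eta n$.

Consider the operation that replaces $u\in S_n$ by the shorter of $u$ and $s_qu$. Fix $p$, and write $h(\cdot)=h_u(p,\cdot)$. The operation changes only the value $h(q)$, which becomes $\min\{h(q-1)+1,h(q+1)\}$. By induction on $q$, performing it for $q=1,\dots,n-1$ in turn replaces $h(q)$ by $\min\{q,h(q+1)\}$ for $0\leq q<n$. Similarly, performing it for $q=n-1,\dots,1$ replaces $h(q)$ by $\min\{p,h(q-1)+1\}$ for $0<q\leq n$. The two sweeps together replace $h_u(p,q)$ by $\min\{p,q,h_u(p,q)+1\}$, and they decrease the length by at most $2n$.

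Apply $k$ such double sweeps to each row of $t$. The resulting triple $t'$ satisfies
$$t'\preceq t,\qquad t'\leq t^*,\qquad\ell(t')\geq\ell(t)-6kn.$$
In particular $\ell(t)\leq\ell(t^*)+6kn$, which gives the second bound. Exchanging the roles of $t$ and $t^*$, we also get $\ell(t)\geq\ell(t^*)-6kn$. Since $t'\leq t^*$, the triple $t'$ is feasible. By \eqref{eqmono},
$$f(t)\leq f(t')=d_n-\ell(t')\leq d_n-\ell(t^*)+12kn\leq37\eta n^2.\qedhere$$
\end{proof}

By a \textit{grid} $\mathcal{P}$ we mean a division of $[0,1]^2$ into rectangles by finitely many vertical and horizontal lines. We put
$$D_{\mathcal{P}}(\mu)=\sum_{j=1}^3\sum_{Q\in\mathcal{P}}\mu_j(Q)\log\frac{\mu_j(Q)}{\operatorname{area}(Q)}.$$
The function $D_{\mathcal{P}}$ is continuous. By standard properties of relative entropy, $D_{\mathcal{P}}\leq D$, and $D_{\mathcal{P}}$ increases to $D$ along the dyadic grids. Hence $D$ is lower semicontinuous, and compactness gives
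\begin{equation}\label{eqminmax}
\min_{\mathcal{C}}D=\sup_{\mathcal{P}}\min_{\mathcal{C}}D_{\mathcal{P}}
\end{equation}
for every nonempty closed set $\mathcal{C}$ of triples of permutons. Moreover $D\geq0$, with equality only at the triple $\mu^{\mathrm{unif}}$ of Lebesgue measures.

After scaling by $n$ and rounding down, a grid divides the positions into intervals $I_i$ and the values into intervals $J_k$. The \textit{type} of $u\in S_n$ is the matrix $m_{ik}=|I_i\cap u^{-1}(J_k)|$, and the type of a triple consists of its three matrices. For a fixed grid, the number of types is polynomial in $n$. The next lemma adapts the count behind the large deviation principle for permutons \cite{Tr}, \cite{KKRW}.

\begin{lemma}\label{lemcount}
${}$
\begin{enumerate}
\item Fix a grid $\mathcal{P}$. Uniformly in $t\in S_n^3$, the number of triples of the same type as $t$ that have a rigid pattern on every $I_i$ is
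$$(n!)^3\exp\big(n(\log\rho-D_{\mathcal{P}}(\mu_t))+o(n)\big).$$
\item Let $\mathcal{C}$ be nonempty and closed, and let $R_n(\mathcal{C})$ count the rigid triples $t\in S_n^3$ with $\mu_t\in\mathcal{C}$. Then
$$\limsup_{n\to\infty}\frac1n\log\frac{R_n(\mathcal{C})}{(n!)^3}\leq\log\rho-\min_{\mathcal{C}}D.$$
\item For each $\eta>0$, the proportion of rigid triples $t\in S_n^3$ that satisfy $\dist(\mu_t,\mu^{\mathrm{unif}})<\eta$ tends to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Stirling's formula, the number of permutations of type $(m_{ik})$ is
\begin{equation}\label{eqtype}
\frac{\prod_i|I_i|!\,\prod_k|J_k|!}{\prod_{i,k}m_{ik}!}=n!\,\exp\Big(-\sum_{i,k}m_{ik}\log\frac{n\,m_{ik}}{|I_i||J_k|}+O(\log n)\Big).
\end{equation}
Permuting entries within the intervals $I_i$ does not change the type. So among the triples of a given type, the patterns on these intervals are independent and uniform. They are all rigid with probability $\prod_iR_{|I_i|}/(|I_i|!)^3=\rho^{n+o(n)}$. This proves (1). Part (2) follows by summing over the types, and using Lemma \ref{leminterval} (1) and \eqref{eqminmax}. For (3), apply (2) to the set of $\mu$ with $\dist(\mu,\mu^{\mathrm{unif}})\geq\eta$, on which $D$ is bounded away from zero.
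\end{proof}

Proposition \ref{propinsert} is useful only when $Kf_0$ is small compared with $n^2$. We therefore need to approximate a permuton on $K$ intervals with an error that is small compared with $1/K$.

\begin{lemma}\label{lempartition}
Suppose that $D(\mu)<\infty$, and let $\gamma>0$. There is a partition $0=x_0<\dots<x_K=1$ such that each $H_{\mu_j}(x,y)$ differs by at most $\gamma/K$ from its piecewise linear interpolation in the variable $x$ at the points $x_i$.
\end{lemma}

\begin{proof}
Let $\varphi_j$ be the density of $\mu_j$. Divide the $x$-axis into $k$ equal intervals, and let $\bar\varphi_j$ be obtained by averaging $\varphi_j$ in $x$ over each of them. The distribution function of $\bar\varphi_j$ is the interpolation of $H_{\mu_j}$. So the error over the $i$-th interval is at most the integral $e_i$ of $\sum_j|\varphi_j-\bar\varphi_j|$ over the $i$-th vertical strip. Since each $\varphi_j$ is integrable, $\sum_ie_i\to0$ as $k\to\infty$. Hence only $o(k)$ intervals have $e_i>\gamma/(2k)$.

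Divide each of these intervals into $\lceil2/\gamma\rceil$ equal parts. The interpolation error over an interval never exceeds its length, so it is now at most $\gamma/(2k)$ everywhere. For large $k$, the total number $K$ of intervals is at most $2k$.
\end{proof}

\subsubsection{Proof of Theorem \ref{mainthm}}\label{subproof}

In view of Proposition \ref{proprho}, part (1) reduces to the bound $D_*\leq3\log\frac32$.

A triple is solvable if the $a$-th entries of its three Lehmer codes add up to $n-a$ for every $a$. Indeed, sorting positions $2,\dots,n$ increasingly gives a triple whose product of classes is $x_1^{n-1}\neq0$, and we conclude by Lemma \ref{leminterval} (2) and induction.

We choose such a triple at random. Independently for each $a$, put $q=\lfloor(n-a)/3\rfloor$ and pick $i$ uniformly from $\{0,\dots,2q\}$. Let $i'\in\{0,\dots,2q\}$ be congruent to $i+q$ modulo $2q+1$. Take $i$, $i'$ and $n-a-i-i'$ as the three code entries. The number $3q-i-i'$ equals $2q-2i$ for $i\leq q$, and $4q+1-2i$ for $i>q$, so it also runs through $\{0,\dots,2q\}$. Hence each of the three permutations is uniformly distributed on a set of size
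$$\prod_{k=0}^{n-1}(2\lfloor k/3\rfloor+1)=n!\,(2/3)^{n+o(n)}.$$
Fix a grid $\mathcal{P}$ and $\varepsilon>0$. By \eqref{eqtype}, only an exponentially small part of such a set can contribute more than $\log\frac32+\varepsilon$ to $D_{\mathcal{P}}$. So for all large $n$, some solvable triple has $D_{\mathcal{P}}(\mu_t)\leq3\log\frac32+3\varepsilon$. Passing to a limit point and using \eqref{eqminmax}, we get $D_*\leq3\log\frac32$.

We turn to part (2). Solvable triples are rigid. By compactness, any given closed neighborhood of $\mathcal{L}$ contains $\mu_t$ for all solvable $t$ of large size. We apply Lemma \ref{lemcount} (2) and shrink the neighborhood. Since $D$ is lower semicontinuous, this gives
$$\limsup_{n\to\infty}\frac1n\log\nu_n\leq\log\rho-D_*.$$

For the lower bound, fix $\mu\in\mathcal{L}$ with $D(\mu)=D_*$, and fix $0<\varepsilon<1/10$. Let $\delta$ be given by Proposition \ref{propbalance}. Choose $\gamma>0$ with
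$$26\sqrt\gamma\leq\varepsilon\qquad\text{and}\qquad160\gamma+78\sqrt\gamma\leq\delta.$$
Take $x_0,\dots,x_K$ from Lemma \ref{lempartition}, and take $n_0$ from Lemma \ref{lemnear} for $\eta=4\gamma/K$. Let $\mathcal{P}$ be a grid with vertical lines at the $x_i$, and with horizontal lines at most $\gamma/K$ apart. All these data remain fixed, while $n$ tends to infinity through multiples of $n_0$. Put $p_i=\lfloor nx_i\rfloor$.

Choose triples $t_n\in S_n^3$ with $\mu_{t_n}\to\mu$. Let $\mathcal{G}$ be the set of triples of the same type as $t_n$ whose pattern on each $I_i=(p_{i-1},p_i]$ is rigid and lies within $\gamma/K$ of $\mu^{\mathrm{unif}}$. Recall that these patterns are independent and uniform for a given type. By Lemma \ref{lemcount} (1), (3) and the inequality $D_{\mathcal{P}}\leq D$, we have
\begin{equation}\label{eqG}
\frac{|\mathcal{G}|}{(n!)^3}\geq\exp\big(n(\log\rho-D_*)-o(n)\big).
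\end{equation}

Let $u=u_j$ be a row of some $t\in\mathcal{G}$. On the lines $x=x_i$, the type forces $|H_{\mu_u}-H_{\mu_j}|\leq\gamma/K+o(1)$. For $0\leq k\leq|I_i|$ and $c=h_u(p_i,q)-h_u(p_{i-1},q)$, we have
$$h_u(p_{i-1}+k,q)=h_u(p_{i-1},q)+h_{u|_{I_i}}(k,c),$$
and the last term differs from $kc/|I_i|$ by at most $\gamma n/K$. So $H_{\mu_u}$ is within $\gamma/K+o(1)$ of its own piecewise linear interpolation. Together with Lemma \ref{lempartition}, this gives $\dist(\mu_t,\mu)\leq3\gamma/K+o(1)\leq\eta$ for large $n$. By Lemma \ref{lemnear}, every $t\in\mathcal{G}$ satisfies
$$f(t)\leq160\gamma n^2/K\qquad\text{and}\qquad\ell(t)\leq d_n+160\gamma n^2.$$

Proposition \ref{propinsert} now yields an integer $A\leq13\sqrt\gamma\,n$ and a set $\mathcal{G}^+$ of rigid triples of size $m=n+2A\leq(1+\varepsilon)n$. Each new column adds at most $3m$ to the length. So the members of $\mathcal{G}^+$ have length at most $d_n+160\gamma n^2+6Am\leq d_m+\delta m^2$. Using $R_A\geq27^{-A}(A!)^3$ and $(2A)!\leq2^{2A}(A!)^2$, we get
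\begin{equation}\label{eqGplus}
\frac{|\mathcal{G}^+|}{(m!)^3}\geq(n+1)^{-K}\,216^{-(m-n)}\binom mn^{-3}\frac{|\mathcal{G}|}{(n!)^3}.
\end{equation}

Finally, let $n'$ be any large integer, and let $n$ be the largest multiple of $n_0$ with $(1+\varepsilon)^2n\leq n'$. Then $n'\geq(1+\varepsilon)m$ and $n'-n\leq3\varepsilon n'$. By Proposition \ref{propbalance},
$$\nu_{n'}\geq C^{-(n'-m)}\binom{n'}m^{-3}\frac{|\mathcal{G}^+|}{(m!)^3}.$$
Combining this with \eqref{eqG} and \eqref{eqGplus}, we obtain
$$\liminf_{n'\to\infty}\frac1{n'}\log\nu_{n'}\geq\log\rho-D_*-O\big(\varepsilon\log(1/\varepsilon)\big),$$
with an absolute implied constant. Letting $\varepsilon\to0$ completes the proof.\qed

\subsection{Applications}\label{secapp}

We first condition on the total length. The generating function of triples by length is
$$P_n(q)=\prod_{k=1}^n(1+q+\dots+q^{k-1})^3,$$
and $T_n$ is its coefficient of $q^{d_n}$. The coefficients of $P_n$ are positive and log-concave, because this holds for each factor. So for $n\geq2$ there is a $q_n>0$ for which $T_nq_n^{d_n}$ is a largest term of $P_n(q_n)$. Thus
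\begin{equation}\label{eqmode}
T_nq_n^{d_n}\geq P_n(q_n)/(3d_n+1).
\end{equation}
The next lemma rests on the usual computation of the free energy of the Mallows measure (see \cite{Sta}).

\begin{lemma}\label{lemmallows}
The sequence $(T_n/(n!)^3)^{1/n}$ has a positive limit, and $q_n\to1$.
\end{lemma}

\begin{proof}
For $\beta\in\mathbb{R}$, put $\phi_n(\beta)=\frac1n\log\big(e^{\beta d_n/n}P_n(e^{-\beta/n})/(n!)^3\big)$. These functions are convex. As Riemann sums, they converge pointwise, and hence locally uniformly, to
$$\phi(\beta)=\frac\beta2+3\int_0^1\log\frac{1-e^{-\beta x}}{\beta x}\,dx,$$
which tends to $+\infty$ as $\beta\to\pm\infty$. Write $q_n=e^{-\beta_n/n}$. By \eqref{eqmode},
$$\phi_n(\beta_n)-o(1)\leq\frac1n\log\frac{T_n}{(n!)^3}\leq\min_\beta\phi_n(\beta)\leq0.$$
By convexity, $\beta_n$ stays bounded and $\frac1n\log(T_n/(n!)^3)\to\min\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmprob}]
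By Theorem \ref{mainthm} and Lemma \ref{lemmallows}, the limit $\tau$ exists. Since $T_n\leq(n!)^3$, we have $\tau\geq\kappa$.

Give $t\in S_n^3$ the probability $q_n^{\ell(t)}/P_n(q_n)$. Conditioning on $\ell(t)=d_n$ yields a uniformly random Schubert problem. By \eqref{eqmode}, this event has probability at least $1/(3d_n+1)$. Fix $k$, and take $\lfloor n/k\rfloor$ disjoint intervals of $k$ positions. Before conditioning, the patterns on these intervals are independent, with laws proportional to $q_n^{\ell}$. These laws tend to the uniform one. By Lemma \ref{leminterval} (1),
$$\frac{N_n}{T_n}\leq(3d_n+1)\Big(\frac{R_k}{(k!)^3}+o(1)\Big)^{\lfloor n/k\rfloor}.$$
Letting $n\to\infty$ and then $k\to\infty$, we obtain $\tau\leq\rho$.
\end{proof}

With $k=2$, the same argument shows that the proportion of Schubert problems without a common ascent is at most $(7/8)^{n/2+o(n)}$. In particular it tends to zero, as expected in \cite{Kn}.

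Now let $G$ be a simply-connected complex simple Lie group of rank $r$, with Borel subgroup $B$, Weyl group $W$ and simple roots $\alpha_1,\dots,\alpha_r$. The structure constants $c_{u,v}^{w,\lambda}$ of the small quantum cohomology of $G/B$ are indexed by $u,v,w\in W$ and by a nonnegative integral combination $\lambda$ of simple coroots. The classical constants are those with $\lambda=0$. We use the following vanishing criterion, which is due to Knutson \cite{Kn} for $\lambda=0$ and to Leung and Li in general.

\begin{prop}[Theorem 1.1 (1) of \cite{LL}]\label{propLL}
Put $\epsilon_i(w)=1$ if $\ell(ws_i)<\ell(w)$, and $\epsilon_i(w)=0$ otherwise. If $c_{u,v}^{w,\lambda}\neq0$, then $\epsilon_i(w)+\langle\alpha_i,\lambda\rangle\leq\epsilon_i(u)+\epsilon_i(v)$ for all $i$.
\end{prop}

\begin{cor}\label{cortypes}
Let $N(G)$ and $N^q(G)$ be the numbers of nonzero structure constants of the cohomology and of the small quantum cohomology of $G/B$. There is an absolute constant $c>0$ such that
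$$c^r\leq\frac{N(G)}{|W|^3}\leq\Big(\frac78\Big)^{r/2}\qquad\text{and}\qquad c^r\leq\frac{N^q(G)}{|W|^3}\leq(9e)^r.$$
\end{cor}

\begin{proof}
We have $N^q(G)\geq N(G)\geq1$. For the lower bounds, we may therefore assume that $G$ is classical, and consider only $N(G)$. Then $W$ has a parabolic subgroup $W_P\cong S_r$ of index at most $2^r$. Restriction to $P/B\cong\Fl_r$ sends $\sigma_u$ to the corresponding Schubert class if $u\in W_P$, and to zero otherwise. Hence $N(G)\geq N_r$, and Theorem \ref{mainthm} applies.

The Dynkin diagram has at least $r/2$ pairwise nonadjacent nodes. For these nodes $i$ and a uniformly random $(u,v,w)$, the numbers $\epsilon_i(u),\epsilon_i(v),\epsilon_i(w)$ are independent and uniform in $\{0,1\}$. If $c_{u,v}^{w,0}\neq0$, then Proposition \ref{propLL} excludes the value $(0,0,1)$ at each node. This gives the upper bound on $N(G)$.

Suppose that $c_{u,v}^{w,\lambda}\neq0$. By Proposition \ref{propLL}, the integers $b_i=2-\langle\alpha_i,\lambda\rangle$ are nonnegative, and they determine $\lambda$. The highest root $\sum_im_i\alpha_i$ is dominant, so it pairs nonnegatively with $\lambda$. Its height is at most $4r$ in every type. Hence
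$$\sum_ib_i\leq\sum_im_ib_i\leq2\sum_im_i\leq8r.$$
There are therefore at most $\binom{9r}{r}\leq(9e)^r$ possible degrees $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} P. Belkale, \textit{Geometric proofs of Horn and saturation conjectures}, J. Algebraic Geom. 15 (2006), 133--173.

\bibitem{BS} N. Bergeron and F. Sottile, \textit{Schubert polynomials, the Bruhat order, and the geometry of flag manifolds}, Duke Math. J. 95 (1998), 373--423.

\bibitem{BJS} S. Billey, W. Jockusch and R. P. Stanley, \textit{Some combinatorial properties of Schubert polynomials}, J. Algebraic Combin. 2 (1993), 345--374.

\bibitem{BV} S. Billey and R. Vakil, \textit{Intersections of Schubert varieties and other permutation array schemes}, arXiv:math/0502468.

\bibitem{BCH} J. Boretsky, A. Cornejo, R. Hodges, P. Horn, N. Lesnevich and T. McAllister, \textit{Comparability in Bruhat orders}, arXiv:2601.21158.

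\bibitem{BSY} A. S. Buch, F. Sottile and A. Yong, \textit{Quiver coefficients are Schubert structure constants}, Math. Res. Lett. 12 (2005), 567--574.

\bibitem{CM} N. Christo and M. Michelen, \textit{Comparability of random permutations in the strong Bruhat order}, arXiv:2602.16625.

\bibitem{EG} P. Edelman and C. Greene, \textit{Balanced tableaux}, Adv. Math. 63 (1987), 42--99.

\bibitem{HP} A. Hammett and B. Pittel, \textit{How often are two permutations comparable?}, Trans. Amer. Math. Soc. 360 (2008), 4541--4568.

\bibitem{HKM} C. Hoppen, Y. Kohayakawa, C. G. Moreira, B. R\'ath and R. M. Sampaio, \textit{Limits of permutation sequences}, J. Combin. Theory Ser. B 103 (2013), 93--113.

\bibitem{KKRW} R. Kenyon, D. Kr\'al', C. Radin and P. Winkler, \textit{Permutations with fixed pattern densities}, Random Structures Algorithms 56 (2020), 220--250.

\bibitem{Kl} S. L. Kleiman, \textit{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

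\bibitem{Kn} A. Knutson, \textit{Descent-cycling in Schubert calculus}, Experiment. Math. 10 (2001), 345--353; arXiv:math/0009112.

\bibitem{LL} N. C. Leung and C. Li, \textit{Classical aspects of quantum cohomology of generalized flag varieties}, Int. Math. Res. Not. 2012, no. 16, 3706--3722.

\bibitem{PR} I. Pak and C. Robichaux, \textit{Vanishing of Schubert coefficients in probabilistic polynomial time}, preprint, 2025.

\bibitem{PS} I. Pak and Z. Slonim, \textit{Almost all Kronecker coefficients have a combinatorial interpretation}, arXiv:2612.28645.

\bibitem{Pu} K. Purbhoo, \textit{Vanishing and nonvanishing criteria in Schubert calculus}, Int. Math. Res. Not. 2006; arXiv:math/0304070.

\bibitem{Ri} E. Richmond, \textit{A partial Horn recursion in the cohomology of flag varieties}, J. Algebraic Combin. 30 (2009), 1--17.

\bibitem{SY} A. St.~Dizier and A. Yong, \textit{Generalized permutahedra and Schubert calculus}, Arnold Math. J. 8 (2022), 517--533.

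\bibitem{St76} R. P. Stanley, \textit{Binomial posets, M\"obius inversion, and permutation enumeration}, J. Combin. Theory Ser. A 20 (1976), 336--356.

\bibitem{St84} R. P. Stanley, \textit{On the number of reduced decompositions of elements of Coxeter groups}, European J. Combin. 5 (1984), 359--372.

\bibitem{Sta} S. Starr, \textit{Thermodynamic limit for the Mallows model on $S_n$}, J. Math. Phys. 50 (2009), 095208.

\bibitem{Tr} J. Trashorras, \textit{Large deviations for symmetrised empirical measures}, J. Theoret. Probab. 21 (2008), 397--412.

\bibitem{Rule} \textit{A combinatorial rule for Schubert multiplication}, arXiv:2612.22673.

\bibitem{Weight} \textit{The weight of three flags}, arXiv:2612.45309.

\end{thebibliography}

\end{document}
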